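# The Best Constant for Convex Bodies with Few Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_1,\dots,u_n$ span $\mathbf R^k$. It is shown that for $0<p\le 4.6$,

$$|\{x\in\mathbf R^k:\ |\langle x,u_i\rangle|\le 1\ \text{for all } i\}|^{1/k}\ \ge\ 2\Big(\frac1k\sum_1^n|u_i|^p\Big)^{-1/p},$$

with equality only for cubes. This gives the best constant in an inequality of Ball and Pajor and strengthens Vaaler's theorem, which is the case $p=2$. The statement fails for $p>5.638$. For large $p$ the best constant is found to within a factor $e^{9/(4p)}$. A sharper form of Siegel's lemma follows.

## §0. Introduction.

For a sequence $u=(u_i)_1^n$ in $\mathbf R^k$ and $p>0$, write

$$K(u)=\{x\in\mathbf R^k:\ |\langle x,u_i\rangle|\le1\ \text{for all } i\},\qquad r_p(u)=\Big(\frac1k\sum_1^n|u_i|^p\Big)^{1/p}.$$

Let $\kappa_p$ be the infimum of $|K(u)|^{1/k}r_p(u)$ over all $k$, all $n$ and all spanning sequences $u$. The cube shows that $\kappa_p\le2$, and Vaaler's theorem on sections of the cube [V] says that $\kappa_2=2$. In answer to a question of Kashin, Ball and Pajor [B-P] proved the following.

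**Theorem 1 (Ball and Pajor).** *$\kappa_p\ge 2\sqrt{2/p}$ for $p\ge2$, and $\kappa_p\ge1$ for $1\le p\le2$.*

Optimising in $p$ recovers the volume estimate of Carl and Pajor [C-P] and Gluskin [G]. Vaaler's theorem has since been extended to the balls of $\ell_p^n$ [Me-P], to polytopes whose faces are far from the origin [K], and to surface area [Z]. A stability version for hyperplanes is in [C-N-T], and the maximal sections of the cube have recently been determined [Ky]. The value of $\kappa_p$, however, does not appear to have been known for any $p>2$. The main result here is that it remains equal to 2 well beyond Vaaler's exponent.

**Theorem 2.** *If $u_1,\dots,u_n$ span $\mathbf R^k$ and $0<p\le4.6$, then*

$$|K(u)|^{1/k}\ge \frac{2}{r_p(u)}.$$

*Equality holds if and only if the non-zero $u_i$ are $k$ orthogonal vectors of equal length.*

**Remark.** For $n$ unit vectors this gives $|K(u)|^{1/k}\ge2(k/n)^{1/4.6}$, where Vaaler's theorem gives the exponent $1/2$. Also, if $\Pi$ is the orthogonal projection of $\mathbf R^n$ onto a $k$-dimensional subspace $U$, then

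$$\big|U\cap[-\tfrac12,\tfrac12]^n\big|\ \ge\ \Big(\frac1k\sum_1^n|\Pi e_i|^{4.6}\Big)^{-k/4.6}.$$

Since $|\Pi e_i|\le1$ and $\sum|\Pi e_i|^2=k$, the right side exceeds 1 unless $U$ is a coordinate subspace. When the $|\Pi e_i|$ are all equal it is $(n/k)^{13k/46}$.

For larger exponents, $\kappa_p$ can be determined asymptotically.

**Theorem 3.** *For $p\ge2$ put $E_p=e\sqrt{2\pi/p}\,\big(\pi/(2p)\big)^{1/(2p)}$. Then*

$$e^{-9/(4p)}E_p\le\kappa_p\le E_p .$$

The leading term $e\sqrt{2\pi/p}$ of the lower bound can also be extracted from the argument of [B-P], by integrating over the sphere as suggested there. Together, Theorems 2 and 3 improve the constant of Theorem 1 for every $p\ne2$.

The range in Theorem 2 cannot be extended very far. Put

$$p^*=\frac{4\log(3/2)}{\log(4/3)}=5.637\ldots$$

**Proposition 4.** *If $p>p^*$, the inequality of Theorem 2 fails in every dimension $k\ge2$. If $k=2$, it holds for all $p\le p^*$.*

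It is natural to conjecture that $\kappa_p=2$ exactly when $p\le p^*$. This is not proved here: for $k\ge3$ the argument stops just above $4.6$, and the rest of the interval up to $p^*$ remains open.

Theorem 2 is a limiting case of an inequality for the Gaussian measure of the dilates $tK(u)$. That inequality is proved by following a minimising configuration as $t$ decreases from $\infty$ to 0, with an exponent $p$ that depends on $t$. The first variation of a facet is used much as Ivanov and Tsiutsiurupa [I-T] use it for maximal sections. Gaussian estimates obtained from the structure of a minimiser also occur in the work of Regev and Stephens-Davidowitz on lattices [R-S].

Theorem 2 is proved in §1, and Theorem 3 and Proposition 4 in §2. The last section gives the consequence for Siegel's lemma.

## §1. The lower bound.

Let $\gamma$ be the standard Gaussian measure on $\mathbf R^k$ and $\varphi_k$ its density, and write $\varphi=\varphi_1$. The argument uses Prékopa's theorem [P], that the marginals of a log-concave function are log-concave. For $t>0$ put

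$$P(t)=\int_{-t}^t\varphi,\qquad \chi(t)=\frac{2t\varphi(t)}{P(t)},\qquad V=1-\chi,\qquad q=t^2-V .$$

Integration by parts shows that $V(t)$ is the variance of a standard Gaussian conditioned to lie in $[-t,t]$. Hence $0<V\le t^2/3$ and $q\ge2V$. With $D=t\,d/dt$,

$$D\log P=\chi,\qquad DV=-D\chi=\chi q,\qquad Dq=(1+V)q+2V. \tag{1}$$

Fix $\vartheta=0.504$ and $\eta=1-\vartheta$, and set

$$\Lambda=\log V-\vartheta\log\chi,\qquad L=D\Lambda=\frac{q(1-\eta V)}{V}.$$

The first three lemmas are one-dimensional.

**Lemma 5.** *$L$ is increasing and $L(0+)=2$. In particular $\Lambda$ is a convex function of $\log t$.*

**Proof.** Write $L=N+(\vartheta-\frac12)q$, where $N=q(1-V/2)/V>1$. Since $q$ increases from 0, it is enough to treat $N$. By (1),

$$D\log N=F(V,N),\qquad F(V,N)=1+V+\frac{2-V}{N}-N\Big(1-\frac{V^2}{(2-V)^2}\Big),$$

and $\partial F/\partial V>0$ when $N>1$ and $0<V<1$. From $V=t^2/3-2t^4/45+\cdots$ one gets $N=2+t^2/15+\cdots$, so $D\log N>0$ for small $t$. At a first zero of $D\log N$ one would have $D^2\log N=(\partial F/\partial V)\,DV>0$, which is impossible. $\square$

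**Lemma 6.** *Let $\lambda,\varepsilon\ge0$, and let $m_j$ be the moments of the probability measure $\nu$ on $[0,1]$ with density proportional to $e^{-\lambda s^2/2-\varepsilon s}$. Then*

$$1-\frac{m_3}{m_2}\ge\eta\,(1-m_1).$$

**Proof.** The first step is a reduction to $\lambda=0$. Vary $\lambda$, choosing $\varepsilon=\varepsilon(\lambda)\in\mathbf R$ so that $m_1$ stays fixed. Since $m_1\le\frac12$, we have $\varepsilon(0)\ge0$. Along this curve

$$\frac{d}{d\lambda}\int f\,d\nu=-\frac12\int fH_2\,d\nu$$

for a monic quadratic $H_2$. Taking $f=1$ and $f=s$ shows that $H_2$ is the second orthogonal polynomial of $\nu$. Let $x_1,x_2,x_3\in(0,1)$ be the zeros of the third. Then

$$m_2\,\frac{d}{d\lambda}\frac{m_3}{m_2}=-\frac12\int\Big(s^3-\frac{m_3}{m_2}s^2\Big)H_2\,d\nu=-\frac12\Big(x_1+x_2+x_3-\frac{m_3}{m_2}\Big)\int H_2^2\,d\nu .$$

Gaussian quadrature at the $x_j$ has positive weights and is exact for cubics, so $m_3/m_2\le\max x_j$. Thus $m_3/m_2$ is largest at $\lambda=0$.

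Now let $\lambda=0$ and, by continuity, $\varepsilon>0$. Put $Y=e^\varepsilon-1$ and $Z=Y-\varepsilon-\varepsilon^2/2$. The integrals of $e^{\varepsilon(1-s)}$ and $s^2e^{\varepsilon(1-s)}$ over $[0,1]$ are $Y/\varepsilon$ and $2Z/\varepsilon^3$. Their logarithmic derivatives in $\varepsilon$ are $1-m_1$ and $1-m_3/m_2$. After multiplication by $\varepsilon YZ$, the required inequality becomes

$$\tfrac12\varepsilon^3Y+(\vartheta\varepsilon-2-\vartheta)YZ-\eta\varepsilon Z\ge0 .$$

We have $YZ=\sum_{j\ge3}a_j\varepsilon^j/j!$, where $a_j=2^j-2-j(j+1)/2$ and $a_j=2a_{j-1}+\binom{j-1}2+1$. So the left side is $\sum_{j\ge4}f_j\varepsilon^j/j!$ with

$$f_j=\big(\vartheta(j-2)-4\big)a_{j-1}+(j-2-\vartheta)\binom{j-1}{2}-\eta j-2-\vartheta .$$

This is clearly positive for $j\ge10$, while $f_4,\dots,f_9$ are

$$0,\quad 10\vartheta-5,\quad 55\vartheta-28,\quad 196\vartheta-98,\quad 574\vartheta-276,\quad 1506\vartheta-687 .$$

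Only $f_6$ is negative. The terms with $j=5,6,7$ add up to $\varepsilon^5(1.68-1.96\,\varepsilon+0.784\,\varepsilon^2)/7!$, and this quadratic has no real zero. $\square$

**Lemma 7.** *Let $\rho(s)=e^{-s^2/2}\mu(s)$ be a probability density on $[-h,h]$, with $\mu$ even and log-concave, and suppose $c=2h\rho(h)>0$. Then*

$$\int s^2\rho(s)\,ds\ \ge\ V(h)\Big(\frac{c}{\chi(h)}\Big)^{\vartheta}.$$

**Proof.** Let $f(s)=2h\rho(hs)$, a probability density on $[0,1]$ with $f(1)=c$. Put

$$g_\varepsilon(s)=e^{h^2(1-s^2)/2+\varepsilon(1-s)},\qquad J_j(\varepsilon)=\int_0^1s^jg_\varepsilon(s)\,ds .$$

Then $J_0(0)=1/\chi(h)$ and $h^2J_2(0)/J_0(0)=V(h)$. Since $\mu$ is non-increasing on $[0,h]$, we have $f\ge cg_0$. Hence there is an $\varepsilon\ge0$ with $cJ_0(\varepsilon)=1$.

The function $\log\big(f/(cg_\varepsilon)\big)$ is concave and vanishes at 1. So for some $a\in[0,1]$, the difference $f-cg_\varepsilon$ is non-positive on $[0,a)$ and non-negative on $(a,1]$. Therefore $\int(s^2-a^2)(f-cg_\varepsilon)\ge0$, which says that

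$$\int s^2\rho\ \ge\ h^2J_2(\varepsilon)/J_0(\varepsilon).$$

By Lemma 6 with $\lambda=h^2$, the ratio $J_2/J_0^{\eta}$ is non-decreasing in $\varepsilon$. The right side is therefore at least $V(h)\big(J_0(0)/J_0(\varepsilon)\big)^\vartheta=V(h)(c/\chi(h))^\vartheta$. $\square$

The next lemma contains the geometry. From here until the proof of Theorem 2, the $u_i$ need not span.

**Lemma 8.** *Let $b>0$ and $p>1$, and suppose that $u\in(\mathbf R^k)^n$ minimises*

$$\log\gamma(K(u))+\frac bp\sum|u_i|^p .$$

*For the non-zero $u_i$ put $h_i=1/|u_i|$ and $c_i=b|u_i|^p$. Then for every real $\beta$,*

$$\sum c_i\Big(1-2\beta-V(h_i)\Big(\frac{c_i}{\chi(h_i)}\Big)^\vartheta\Big)+k\beta^2\ge0,$$

*the sum being over the non-zero $u_i$.*

**Proof.** Write $K=K(u)$ and $v_i=h_iu_i$. No non-zero $u_i$ is redundant in the description of $K$, since otherwise it could be replaced by 0 to lower the function. So the sets $\pm F_i$, where $F_i=\{x\in K:\langle x,v_i\rangle=h_i\}$, are distinct and are precisely the facets of $K$.

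Consequently $\gamma(K)$ is differentiable in $u_i$, with gradient $-2h_i\int_{F_i}x\,\varphi_k(x)$. (Changing $u_i$ by a small vector $w$ moves the facet inwards at $x$ by $h_i\langle x,w\rangle$, to first order.) At the minimum, therefore,

$$\frac{2}{\gamma(K)}\int_{F_i}x\,\varphi_k(x)=c_iv_i. \tag{2}$$

Let $X$ be a standard Gaussian vector conditioned to lie in $K$, and put $B=I-\mathbf E\,X\otimes X$. The divergence theorem and (2) give

$$B=\frac1{\gamma(K)}\int_K\nabla(x\varphi_k)=\sum c_i\,v_i\otimes v_i .$$

Hence, with $\sigma_i^2=\mathbf E\langle X,v_i\rangle^2$,

$$\operatorname{tr}B=\sum c_i,\qquad \operatorname{tr}B^2=\sum c_i\langle Bv_i,v_i\rangle=\sum c_i(1-\sigma_i^2).$$

It follows that

$$0\le\operatorname{tr}(B-\beta I)^2=\sum c_i(1-2\beta-\sigma_i^2)+k\beta^2 .$$

By Prékopa's theorem, the density $\rho_i$ of $\langle X,v_i\rangle$ on $[-h_i,h_i]$ has the form required in Lemma 7. Taking the inner product of (2) with $v_i$ shows that $2h_i\rho_i(h_i)=c_i$. Now apply Lemma 7 to each $\sigma_i^2$. $\square$

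Define

$$W(t)=\vartheta\int_t^\infty\frac{V'(s)}{L(s)}\,ds,\qquad p_t=\frac{\chi(t)}{W(t)},\qquad p_0=\lim_{t\to0}p_t=\frac1{W(0)} .$$

Since $\int_t^\infty V'=\chi(t)$, Lemma 5 gives $\vartheta p_t\ge L(t)$. In particular $p_t>3$ and $p_t\ge q(t)\ge t^2-1$. From (1),

$$1+\frac{DW}{\chi}=\frac{\chi}{1-\eta V},\qquad \frac{Dp_t}{p_t}=\frac{V(\vartheta p_t-L)}{1-\eta V}\ge0. \tag{3}$$

**Theorem 9.** *For every $t>0$ and all $u_1,\dots,u_n\in\mathbf R^k$,*

$$\Psi_t(u):=\log\frac{\gamma(K(u))}{P(t)^k}+W(t)\Big(\sum|tu_i|^{p_t}-k\Big)\ \ge\ 0 .$$

**Proof.** Fix $k$ and $n$, and let $R=\max|u_i|$. The set $K(u)$ contains the Euclidean ball of radius $1/R$. So $\log\gamma(K(u))\ge-CR$ for a constant $C$ depending only on $k$, and

$$\Psi_t(u)\ge-CR+W(t)(tR)^{p_t}-kW(t). \tag{4}$$

Thus $\Psi_t$ attains its minimum $m(t)$, and the minimisers stay bounded while $t$ ranges over a compact subinterval of $(0,\infty)$. Since $\Psi$ is jointly continuous, $m$ is continuous.

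First consider large $t$. If $tR\le e^2$, then (4) is at least $-Ce^2/t-kW(t)$. If $tR\ge e^2$, then $\chi(t)\ge e^{-t^2/2}$ and $t^2-1\le p_t\le e^{p_t-1}$ give

$$W(t)(tR)^{p_t}\ge\chi(t)\,e^{p_t-1}\,tR\ge e^{t^2/2-2}\,tR\ge CR .$$

Hence $\liminf_{t\to\infty}m(t)\ge0$.

It remains to show that $m$ is non-increasing. Fix $t$, let $u$ minimise $\Psi_t$, and write $p=p_t$. Functions shown without an argument are evaluated at $t$. Lemma 8 applies with $b=\chi t^p$. If $\ell_i=\log(h_i/t)$, then $c_i=\chi e^{-p\ell_i}$. By Lemma 5,

$$V(h_i)\Big(\frac{c_i}{\chi(h_i)}\Big)^\vartheta=V\exp\big(\Lambda(h_i)-\Lambda(t)-\vartheta p\ell_i\big)\ge V\big(1-(\vartheta p-L)\ell_i\big).$$

So Lemma 8 with $\beta=\chi$ yields

$$S:=\chi\Big(\sum c_i-k\chi\Big)-V(\vartheta p-L)\sum c_i\ell_i\le0 .$$

On the other hand, differentiating in $t$ with $u$ held fixed and using (3),

$$D\Psi_t(u)=\Big(1+\frac{DW}{\chi}\Big)\Big(\sum c_i-k\chi\Big)-\frac{Dp_t}{p_t}\sum c_i\ell_i=\frac{S}{1-\eta V}\le0 .$$

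Since $m(s)\le\Psi_s(u)$ for all $s$, with equality at $s=t$, the upper right derivative of $m$ at $t$ is at most 0. A continuous function with this property at every point is non-increasing. $\square$

**Lemma 10.** *$p_0>4.6$.*

**Proof.** Use $V$ as the variable, so that $W(0)=\vartheta\int_0^1dV/L$. By (1), $d\log P=(1/V-\eta)\,dV/L$. Both $1/V-\eta$ and $1/L$ decrease, so Chebyshev's integral inequality gives, on any interval,

$$\int\frac{dV}{L}\le\frac{\Delta V\cdot\Delta\log P}{\Delta\log V-\eta\,\Delta V},$$

where $\Delta$ denotes the increment over the interval. On $0<t\le0.5$ use $L\ge2$ instead. The last column below is the resulting bound, rounded up, for the interval ending at $t$.

| $t$ | $V(t)$ | $-\log P(t)$ | bound |
|---|---|---|---|
| 0.5 | 0.080589 | 0.959916 | 0.0403 |
| 1 | 0.291125 | 0.381715 | 0.1032 |
| 1.25 | 0.421044 | 0.237369 | 0.0616 |
| 1.5 | 0.551524 | 0.143425 | 0.0598 |
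| 1.75 | 0.671729 | 0.083510 | 0.0524 |
| 2 | 0.773741 | 0.046568 | 0.0416 |
| 2.5 | 0.911256 | 0.012497 | 0.0492 |
| $\infty$ | 1 | 0 | 0.0227 |

The total is $0.4308$, and $0.504\times0.4308<0.2172<1/4.6$. $\square$

**Proof of Theorem 2.** Let $w=(w_i)$ be a spanning sequence. Apply Theorem 9 to $w/t$, noting that $K(w/t)=tK(w)$. As $t\to0$ we have $\gamma(tK(w))/P(t)^k\to|K(w)|/2^k$, so

$$\log\frac{|K(w)|}{2^k}\ge\frac1{p_0}\Big(k-\sum|w_i|^{p_0}\Big). \tag{5}$$

To pass to $p<p_0$, use the position of Lewis [L]. Since the $u_i$ span, some linear map $T$ of determinant 1 minimises $\sum|Tu_i|^p$. Put $w_i=Tu_i/r_p(Tu)$. Then $\sum|w_i|^p=k$ and

$$|K(u)|^{1/k}r_p(u)\ge|K(Tu)|^{1/k}r_p(Tu)=|K(w)|^{1/k}.$$

Minimality of $T$ gives $\sum|w_i|^{p-2}w_i\otimes w_i=I$, the sum being over the non-zero $w_i$. Testing this identity on $w_i$ shows that $|w_i|\le1$. Hence $\sum|w_i|^{p_0}\le k$, and (5) gives $|K(w)|\ge2^k$.

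If equality holds, every $|w_i|$ is 0 or 1, so exactly $k$ of the $u_i$ are non-zero. Then $|K(u)|$ is $2^k$ divided by the absolute value of their determinant. The equality cases of Hadamard's inequality and of the AM-GM inequality finish the proof. $\square$

**Remarks.** Since $p_t\ge p_0$, Theorem 9 has the following consequence: if $|u_i|\le1$ for all $i$ and $\sum|u_i|^{4.6}\le k$, then

$$\gamma(tK(u))\ge\gamma([-t,t]^k)\qquad\text{for every } t>0 .$$

Lemma 6 is false for $\vartheta=\frac12$, because then $f_5=0$ and $f_6<0$. So a better choice of the constant $\vartheta$ would not bring the argument near $p^*$.

## §2. Larger exponents.

**Proof of Theorem 3.** The lower bound uses the comparison by peakedness on which Vaaler's proof rests. Discard any zero vectors and write $u_i=v_i/h_i$ with $|v_i|=1$. For $h>0$ let

$$\psi_h(s)=h\big(|s|-h+1/h\big)_+\quad(h\ge1),\qquad \psi_h(s)=\frac{\pi s^2}{4h^2}\quad(h<1).$$

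Each $\psi_h$ is even, convex and non-negative, and $\int e^{-\psi_h}=2h$. If $\mu$ is even and log-concave, then $(\mathbf 1_{[-h,h]}-e^{-\psi_h})(\mu-\mu(h))\ge0$ pointwise, so $\int_{-h}^h\mu\ge\int e^{-\psi_h}\mu$.

By Prékopa's theorem, this allows the indicators of the slabs to be replaced one at a time. Jensen's inequality, applied with respect to $\gamma$, then gives

$$\log|K(u)|\ge\log\int e^{-\sum\psi_{h_i}(\langle x,v_i\rangle)}dx\ge\frac k2\log(2\pi e)-\sum\int\psi_{h_i}\varphi .$$

For $h\ge1$, the bound $\varphi(h+y)\le\varphi(h)e^{-hy}$ shows that

$$\int\psi_h\varphi=2h\int_0^\infty x\,\varphi(h+x-1/h)\,dx\le\frac{2e\varphi(h)}{h}.$$

For $h<1$ the integral is $\pi/(4h^2)$. In both cases it is at most $Ch^{-p}$, where

$$C=e\sqrt{2/\pi}\,\big((p-1)/e\big)^{(p-1)/2}>1 .$$

Scaling $u$ so that $r_p^p=1/(Cp)$ gives $\kappa_p\ge\sqrt{2\pi e}\,(eCp)^{-1/p}$. Finally $Cp\le e^{1+1/(2p)}\sqrt{2p/\pi}\,(p/e)^{p/2}$, and the lower bound follows.

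For the upper bound use random slabs. Let $z=\sqrt p$ and $n=\lceil(k+1)/\chi(z)\rceil$, and let $\sqrt k\,u_i$ be independent standard Gaussian vectors. Since $\chi$ decreases, $\log P$ is concave in $\log t$. So $P(t)\le(t/z)^{\chi(z)}$, and hence $P(t)^n\le\min\big(1,(t/z)^{k+1}\big)$. With $\omega_k$ the volume of the Euclidean unit ball,

$$\mathbf E|K(u)|=\int P\big(\sqrt k/|x|\big)^n\,dx\le(k+1)\,\omega_k\big(\sqrt k/z\big)^k .$$

As $k\to\infty$, we have $\sqrt k\,\omega_k^{1/k}\to\sqrt{2\pi e}$ and

$$\mathbf E\,r_p^p\to1/\chi(z)\le\sqrt{\pi/(2p)}\;e^{p/2}.$$

By Jensen's inequality $\log\kappa_p\le\frac1k\log\mathbf E|K(u)|+\frac1p\log\mathbf E\,r_p^p$. In the limit this gives $\kappa_p\le E_p$. $\square$

**Proof of Proposition 4.** Take three coplanar vectors of length $(2/3)^{1/p}$ at angles of $120^\circ$, together with an orthonormal basis of the orthogonal complement. Then $r_p=1$, and $K(u)$ is the product of a regular hexagon and a cube. Its volume is $2\sqrt3\,(3/2)^{2/p}\,2^{k-2}$, which is less than $2^k$ when $p>p^*$.

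Now let $k=2$. By the change of position used for Theorem 2, it suffices to treat $p=p^*$. Discard redundant vectors and scale so that $\sum h_i^{-p}=2$, where $h_i=1/|u_i|$. Let the $i$th edge subtend the angle $2\theta_i$ at the origin, so that $\sum\theta_i=\pi/2$.

The triangle spanned by this edge and the origin has area at least $h_i^2\tan\theta_i$, the isosceles triangle being the smallest. Put $a=p/(p+2)=\log(9/4)/\log3$. Hölder's inequality gives

$$(|K(u)|/2)^a\,2^{1-a}\ge\sum\tan^a\theta_i .$$

So it is enough to show that $\sum\delta(\theta_i)\ge0$, where $\delta(\theta)=\tan^a\theta-4\theta/\pi$.

The function $\delta$ vanishes at $0$, $\pi/6$ and $\pi/4$. It is strictly concave on $[0,\theta_0]$ and strictly convex on $[\theta_0,\pi/2)$, where $\tan^2\theta_0=(1-a)/(1+a)$, so that $\pi/15<\theta_0<\pi/8$. Thus $\delta\ge0$ outside $(\pi/6,\pi/4)$.

Minimise $\sum\delta(\theta_i)$ over non-negative angles with sum $\pi/2$. At the minimum, at most one angle lies in $(0,\theta_0)$, and all those in $[\theta_0,\pi/2)$ are equal. There is nothing to prove unless their common value lies in $(\pi/6,\pi/4)$. In that case the angles are $\pi/4-\theta/2$, $\pi/4-\theta/2$ and $\theta$, apart from zeros, with $0\le\theta<\theta_0$.

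Put

$$\ell_1(\theta)=\delta'(\pi/4)\,\theta,\qquad \ell_2(\theta)=\delta'(\pi/6)(\theta-\pi/6).$$

Convexity gives $2\delta(\pi/4-\theta/2)\ge-\min(\ell_1(\theta),\ell_2(\theta))$, and also $\delta(\theta_0)\ge\ell_2(\theta_0)$. Since $\delta'(\pi/4)=0.203\ldots$ and $\delta'(\pi/6)=-0.136\ldots$, both $\ell_1$ and $\ell_2$ are less than $0.044$ at $\pi/15$, whereas $\delta(\pi/15)>0.052$. By concavity, $\delta\ge\ell_1$ on $[0,\pi/15]$ and $\delta\ge\ell_2$ on $[\pi/15,\theta_0]$. Hence $2\delta(\pi/4-\theta/2)+\delta(\theta)\ge0$. $\square$

## §3. An application to linear forms.

Bombieri and Vaaler [B-V] derived their version of Siegel's lemma from Vaaler's theorem. Ball and Pajor pointed out that Theorem 1 gives a version which responds to the shape of the matrix, at the cost of a constant factor. Theorem 2 removes that cost.

Let $A$ be an $m\times n$ integer matrix of rank $m<n$, and put $d=n-m$. Let $\Delta$ be the greatest common divisor of the $m\times m$ minors of $A$, and let $b_i$ be the distance from $e_i$ to the row space of $A$.

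**Theorem 11.** *The system $Ax=0$ has linearly independent solutions $z^{(1)},\dots,z^{(d)}\in\mathbf Z^n$ with*

$$\prod_{j=1}^d\|z^{(j)}\|_\infty\le\Big(\frac1d\sum_1^nb_i^{4.6}\Big)^{d/4.6}\,\frac{\sqrt{\det AA^*}}{\Delta}.$$

**Proof.** Let $U$ be the kernel of $A$. The lattice $U\cap\mathbf Z^n$ has determinant $\Delta^{-1}\sqrt{\det AA^*}$ (see [B-V]). By Minkowski's second theorem, the product of its successive minima with respect to $U\cap[-1,1]^n$ is at most $2^d$ times this determinant, divided by $|U\cap[-1,1]^n|$. The projection of $e_i$ onto $U$ has length $b_i$, so Theorem 2 supplies the required bound for this volume. $\square$

**Remark.** Omitting the first factor on the right gives the bound of Bombieri and Vaaler. That factor is less than 1 unless $U$ is a coordinate subspace, and it equals $(d/n)^{13d/46}$ when the $b_i$ are all equal.
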